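\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cI}{\mathcal I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bZ}{\mathbf Z}

\title{Exact Gauge-Invariant Variables for Hybrid Quantum Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study general relativity with a scalar field on the three-torus and construct, without truncating the action, a canonical transformation that separates gauge invariants from gauge degrees of freedom near flat homogeneous and isotropic cosmologies. It acts on the zero-modes and on scalar, vector, and tensor inhomogeneities, it is defined off the constraint surface, and its perturbative series converges for small real-analytic data. All the inhomogeneous constraints become canonical momenta. There remain three exactly quadratic constraints, which generate rigid translations, and one Friedmann equation, $K^2/3=\cE$. All these constraints commute strongly. The gauge-invariant energy density $\cE$ is independent of the mean curvature $K$. Hence the formulation is regular at a bounce, and the inverse powers of the Hubble rate that appear with Mukhanov-Sasaki variables are absent at every order. We compute the quadratic part of $\cE$ and its scalar cubic vertex. In a hybrid loop quantization with finitely many modes, the constraint is a three-term recursion at any perturbative order, which we solve without a Born-Oppenheimer ansatz. Finally, we obtain effective equations that have the ultraviolet behavior of general relativity and keep the constant long-wavelength curvature mode across the bounce.
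\end{abstract}

\section{Introduction}

Most of what we can learn about the very early universe is carried by small departures from homogeneity. To describe them one must first separate physical inhomogeneities from changes of coordinates. At linear order and on a given classical background, this is achieved with the invariants of Bardeen \cite{bardeen} and of Mukhanov and Sasaki (MS) \cite{MS}. Quantum cosmology needs more. The Friedmann-Robertson-Walker (FRW) geometry is then quantized together with its perturbations, as in the work of Halliwell and Hawking \cite{HH}, and the invariants must belong to a canonical set for the whole system.

Such a set was found by Castell\'o Gomar, Mart\'in-Benito, and Mena Marug\'an \cite{CMM}, following earlier Hamiltonian treatments \cite{earlier}. They considered scalar perturbations on the three-torus, with the action truncated at quadratic order. They abelianized the linear constraints, used them as momenta, and corrected the zero-modes so that the transformation is canonical at that order. A single global constraint was left. They quantized it with hybrid methods and solved it approximately by means of a Born-Oppenheimer ansatz. This formulation underlies later work in hybrid Loop Quantum Cosmology (LQC) \cite{review}, as well as the space-adiabatic treatment of backreaction \cite{ST}.

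The construction has two limitations. The first is the truncation. Dittrich and Tambornino \cite{DT} showed how to compute gauge invariants at any order from the series for complete observables \cite{dittrich}, with convergence as an assumption. More recently, Thiemann \cite{thiemann} proposed to reduce the gauge freedom before expanding. He gave an iterative scheme for the remaining constraint at all orders, solved it at third order, and recovered Ref.~\cite{CMM} at second order. As far as we know, neither expansion has been proved to converge in general relativity. An exact version of the canonical set of Ref.~\cite{CMM} would be a decomposition of the kind introduced by Kucha\v r \cite{kuchar}, which has been used in linear cosmological perturbation theory \cite{BM}. H\'aj\'i\v cek and Kijowski \cite{HK} proved that such decompositions exist, provided that the constraint set is a regular submanifold, regularly foliated by gauge orbits. For compact spatial sections they exclude solutions with symmetries. The constraint set is conical at those solutions \cite{cone}, which obstructs a decomposition of the usual type \cite{torre}. Cosmology is concerned precisely with neighborhoods of such points.

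The second limitation is that the MS variable contains the inverse of the Hubble rate, which vanishes at a bounce. The quadratic constraint of Ref.~\cite{CMM} involves its first and second inverse powers, and their loop representation requires separate prescriptions. The cubic Hamiltonian in the spatially flat gauge \cite{ABS} involves the third inverse power. Its hybrid version has recently been built by extending those prescriptions, in a way that its authors point out is not unique \cite{SPW}.

In this work we remove both limitations. We construct an exact canonical transformation of the full Einstein-scalar phase space, for any analytic potential, near any flat FRW data. These data need not satisfy the Friedmann equation, and their Hubble rate and scalar velocity may vanish. In the new variables the constraints of general relativity are equivalent to
\begin{equation}\label{intro}
\tilde y=0,\qquad j_i(\tilde z)=0,\qquad \tfrac13\tilde K_0^2=\cE(\tilde V,\tilde\varphi,\tilde P,\tilde z).
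\end{equation}
Here $\tilde y$ are canonical momenta, $\tilde z$ are the gauge-invariant inhomogeneities, and $j_i$ is their total linear momentum. The zero-modes are the volume $\tilde V$, the mean curvature $\tilde K_0$, the scalar field $\tilde\varphi$, and its momentum $\tilde P$. We prove that the perturbative series of the transformation converges for small analytic data, and that the series of $\cE$ converges even for data of finite differentiability. The conical singularity is confined to the three quadratic functions $j_i$. Moreover, $\cE$ does not contain $\tilde K_0$. The only function of the Hubble rate that has to be quantized is therefore the one already present in the homogeneous model.

Several ingredients are classical. We use York's conformal variables \cite{york}. Slices of constant mean curvature, with the total volume singled out, also appear in shape dynamics and related reductions \cite{shape} and in perturbation theory with York time \cite{roser}. We split the Hamiltonian constraint as in unimodular gravity \cite{unimodular}. Solving constraints for momenta is the standard route to abelianization \cite{HT}, and transporting data to a reference slice is the idea behind Refs.~\cite{kuchar,dittrich}. Our contribution is to show that these ingredients yield a convergent canonical transformation at the symmetric solutions, with the normal form \eqref{intro}. The main difficulty is that the inhomogeneous constraints do not close among themselves. We will see that their failure to close is exactly linear in the total momentum, and that this is enough.

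The paper is organized as follows. Sec.~\ref{sec:model} introduces the model and the function spaces. In Sec.~\ref{sec:abel} we solve the inhomogeneous constraints and compute their algebra. The canonical transformation and the main theorem are the subject of Sec.~\ref{sec:canonical}. In Sec.~\ref{sec:hybrid} we discuss the hybrid quantization and the effective equations, and Sec.~\ref{sec:conclusions} contains the conclusions. Two appendices give the existence proof for the flows that we use and the expansion of $\cE$.

\section{The inhomogeneous model}
\label{sec:model}

We consider a minimally coupled scalar field $\Phi$, with momentum $\Pi$ and real-analytic potential $W$, on the spatial manifold $T^3=\mathbb R^3/\mathbb Z^3$. We set $8\pi G=\hbar=1$. The coordinate average of a field $F$ is $\av{F}$, and its inhomogeneous part is $QF=F-\av{F}$. Dots between tensors, and norms without a subscript, refer to the Euclidean metric.

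\subsection{Canonical variables and constraints}

From the three-metric $h_{ij}$ and its momentum $\pi^{ij}$ we define
\begin{equation}
u=\sqrt{\det h},\quad K=-\frac{h_{ij}\pi^{ij}}{u},\quad g_{ij}=u^{-2/3}h_{ij},\quad
\sigma^{ij}=u^{2/3}\Big(\pi^{ij}+\frac{uK}{3}h^{ij}\Big).
\end{equation}
The mean curvature $K$ is three times the Hubble rate in an FRW spacetime. Since $\det g=1$, we can write $g=e^\gamma$ with $\gamma$ symmetric and traceless. The matrix
\begin{equation}
\varpi=\int_0^1 e^{t\gamma}\sigma\, e^{(1-t)\gamma}\,dt
\end{equation}
is traceless and satisfies $\sigma^{ij}\delta g_{ij}=\varpi\cdot\delta\gamma$. For small $\gamma$, this relation gives $\sigma$ as a pointwise analytic function of $(\gamma,\varpi)$, linear in $\varpi$. The symplectic potential is
\begin{equation}
\Theta=\av{-\tfrac23K\,\delta u+\varpi\cdot\delta\gamma+\Pi\,\delta\Phi},
\end{equation}
and we call $\Omega$ the corresponding symplectic form. The Hamiltonian and momentum constraints read
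\begin{align}
\cH&=u\big(\varepsilon-\tfrac13K^2\big),\label{H}\\
\cH_i&=\tfrac23u\,\partial_iK-2\partial_j(g_{il}\sigma^{jl})+\sigma^{jl}\partial_ig_{jl}+\Pi\,\partial_i\Phi,\label{Hi}
\end{align}
where
\begin{equation}\label{eps}
\varepsilon=\frac{\Pi^2+4|\sigma|_g^2}{2u^2}+W(\Phi)+\frac{|\partial\Phi|_g^2-R_g}{2u^{2/3}}+4u^{-5/6}\Delta_gu^{1/6}.
\end{equation}
Here $R_g$ and $\Delta_g$ are the scalar curvature and the Laplacian of $g$.

For a constant $\lambda$, let $H_\lambda[N,\beta]=\av{N(\cH+\lambda u)+\beta^i\cH_i}$. These are the smeared constraints for the potential $W+\lambda$, so they obey the hypersurface deformation algebra
\begin{equation}\label{algebra}
\{H_\lambda[N,\beta],H_\lambda[N',\beta']\}=H_\lambda[N'',\beta''],
\end{equation}
with $N''=\beta^i\partial_iN'-\beta'^i\partial_iN$ and $\beta''^i=[\beta,\beta']^i+h^{ij}(N\partial_jN'-N'\partial_jN)$.

We decompose traceless symmetric tensors orthogonally as $\gamma=\gamma^T+\gamma^L$. The part $\gamma^T$ is divergence-free and includes the constant tensors, i.e., the homogeneous anisotropies. The part $\gamma^L$ has the form
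\begin{equation}
(L\beta)_{ij}=\partial_i\beta_j+\partial_j\beta_i-\tfrac23\delta_{ij}\partial_l\beta_l .
\end{equation}
We group the variables as follows:
\begin{subequations}\label{split}
\begin{align}
b&=(V,K_0,\varphi,P)=(\av{u},\av{K},\av{\Phi},\av{\Pi}),\\
z&=(f,p,\gamma^T,\varpi^T),\qquad f=Q\Phi,\quad p=Q\Pi,\\
x&=(QK,\gamma^L),\qquad y=(\tfrac23Qu,\varpi^L).
\end{align}
\end{subequations}
We also write $w=(b,z)$, $m=(x,y,w)$, and $a=V^{1/3}$. Up to an exact form,
\begin{equation}
\Theta=-\tfrac23K_0\,\delta V+P\,\delta\varphi+\av{p\,\delta f+\varpi^T\cdot\delta\gamma^T}+\av{y\cdot\delta x}.
\end{equation}
The flat FRW data are the points with $x=y=z=0$.

\subsection{Function spaces}

Statements about convergence require norms. For a complex field with Fourier coefficients $F_k$, $k\in2\pi\mathbb Z^3$, let
\begin{equation}
\|F\|_{r,l}=\sum_k(1+|k|)^le^{r|k|}|F_k|,\qquad 0\le r\le1,\quad l=0,1,2,
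\end{equation}
and call $A^{r,l}$ the associated Banach space. The weights are submultiplicative, so that $\|FG\|_{r,l}\le\|F\|_{r,l}\|G\|_{r,l}$. Hence a convergent power series in the fields defines a holomorphic map on a ball, with a radius and a bound that do not depend on $r$. The projections in Eqs.~\eqref{split} are bounded Fourier multipliers, so they too are bounded uniformly in $r$.

Let $E_r$ be the complexified phase space with
\begin{equation}
u,\gamma,\Phi\in A^{r,2},\qquad K,\varpi,\Pi\in A^{r,1}.
\end{equation}
Its norm $\|m\|_r$ is the sum of the norms of the components \eqref{split}. Let $E_r^-$, with norm $\|\cdot\|_r^-$, be the analogous space with one derivative less in every component. Since $(1+t)e^{-ct}\le1/c$ for $t\geq0$ and $0<c\le1$, we have
\begin{equation}\label{loss}
\|m\|_{r'}\le\frac{\|m\|_r^-}{r-r'},\qquad r'<r .
\end{equation}
All real-analytic data belong to $E_r$ for some $r>0$, and finite sums of modes belong to every $E_r$. The space $E_0$ contains all data of Sobolev class $H^4\times H^3$. The form $\Omega$ is constant and continuous on each of these spaces, because they embed in $L^2$.

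From now on we fix any real flat FRW data $m_*$ with $V>0$, and denote by $\cU_r(\rho)$ the ball of radius $\rho$ around $m_*$ in $E_r$.

\section{Abelianization of the inhomogeneous constraints}
\label{sec:abel}

Our first task is to isolate the constraints that can be turned into momenta, and to find out how far they are from commuting.

\subsection{Splitting of the constraints}

We define
\begin{equation}\label{C}
\cC=\big(Q(\cH/u),\,Q\cH_i\big),\qquad \Lambda=-\av{\cH/u},\qquad J_i=\av{\cH_i}.
\end{equation}
The constraints of general relativity are equivalent to $\cC=0$, $\Lambda=0$, and $J_i=0$. Averaging Eq.~\eqref{Hi}, we obtain
\begin{equation}\label{J}
J_i=\av{y\cdot\partial_ix}+j_i(z),\qquad j_i(z)=\av{p\,\partial_if+\varpi^T\cdot\partial_i\gamma^T}.
\end{equation}

It is important that we divide by $u$ before removing the average. The equation $\cC=0$ then states that
\begin{equation}\label{onSigma}
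\cH+\Lambda u=0,\qquad \cH_i=J_i,
\end{equation}
so that a nonzero value of $\Lambda$ acts just as a cosmological constant. At linear order, $Q(\cH/u)$ is proportional to $\delta\cH-\cH\,\delta u/u$. This is the combination that abelianizes the linear constraints in Ref.~\cite{CMM}, and Eq.~\eqref{C} is its nonlinear completion.

\subsection{Resolution for the momenta}
\label{sec:solve}

Let us refer to $(u,\gamma,\Phi)$ as fields and to $(K,\varpi,\Pi)$ as their momenta. Every term of $\cH/u$ is an analytic function of the fields, possibly multiplied by two momenta, by two first derivatives of the fields, or by one second derivative. Every term of $\cH_i$ contains one momentum and one derivative. Therefore $\cC$ is a holomorphic map from a ball around $m_*$ in $E_r$ to the fields of zero average in $A^{r,0}$. The radius and the bound are independent of $r$.

From Eqs.~\eqref{H}--\eqref{eps}, the derivative of $\cC$ with respect to $y=(y_1,y_2)$ at FRW data is
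\begin{equation}\label{Cy}
\cC_y\,\delta y=\Big(-\frac{D\,\delta y_1}{2V},\,-2\partial_j(\delta y_2)_{ij}\Big),
\qquad D_k=\frac{2k^2}{a^2}+\frac{3P^2}{V^2},
\end{equation}
where $D$ is the Fourier multiplier $D_k$. Note that $D_k>0$ for all $k\ne0$, whatever the values of $K_0$, $P$, and the potential. Besides, the symbol of $\beta\mapsto\partial_j(L\beta)_{ij}$ is $-(k^2\delta_{ij}+k_ik_j/3)$, which is invertible for $k\ne0$. Thus $\cC_y(m_*)$ is an isomorphism, and its inverse is bounded uniformly in $r$.

By the Cauchy estimates, the map $y\mapsto y-\cC_y(m_*)^{-1}\cC(x,y,w)$ is a contraction of a small ball when $(x,w)$ is close to its value at $m_*$, again uniformly in $r$. It follows that there is a radius $\rho_0>0$, independent of $r$, such that in $\cU_r(\rho_0)$
\begin{equation}\label{Y}
\cC=0\quad\Longleftrightarrow\quad Y\equiv y-\cY(x,w)=0 .
\end{equation}
The map $\cY$ is holomorphic and bounded, and it is the same for all $r$ because the iteration is. By uniqueness, it is real on real data, commutes with translations, and vanishes when $x=z=0$. We call $\Sigma$ the surface \eqref{Y}.

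In infinite dimensions a differentiable function need not have a Hamiltonian vector field. We now show that $Y[\xi]=\av{\xi\cdot Y}$ has one, and that it loses only one derivative. Take $\nu=(n,\beta)\in A^{r,2}$ with zero average, and let
\begin{equation}
\cC[\nu]=\av{n\,\cH/u+\beta^i\cH_i}.
\end{equation}
Its functional derivatives with respect to the momenta contain undifferentiated momenta, and at most first derivatives of $\nu$ and of the fields. They therefore lie in $A^{r,1}$. Its functional derivatives with respect to the fields contain at most first derivatives of the momenta, and at most second derivatives of $\nu$ and of the fields. They lie in $A^{r,0}$. So the Hamiltonian vector field $\bZ_\nu(m)$ of $\cC[\nu]$ is holomorphic with values in $E_r^-$, and $\|\bZ_\nu\|_r^-\le C\|\nu\|_{r,2}$. Here and below, $C$ denotes constants independent of $r$. The same argument with $n=1$ applies to $\Lambda$.

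Let $M(m)\nu=\delta\cC[\nu]/\delta y$ be the $x$-component of $\bZ_\nu(m)$. According to Eq.~\eqref{Cy},
\begin{equation}
M(m_*)\nu=\Big(-\frac{Dn}{2V},\,L\beta\Big).
\end{equation}
This is an isomorphism onto the $x$-part of $E_r^-$, with inverse bounded uniformly in $r$. After decreasing $\rho_0$, a Neumann series shows that the same holds at all the points $(x,\cY(x,w),w)$. Differentiating the identity $\cC(x,\cY,w)=0$, we get $d\cC=\cC_y\,dY$ at those points. Hence
\begin{equation}\label{dY}
dY[\xi]=d\cC[\nu]\quad\text{at the points of }\Sigma,\qquad \nu=M^{-1}\xi .
\end{equation}
In this formula, and in the similar ones below, the smearing functions are held fixed when one differentiates. Since $dY[\xi]$ does not depend on $y$, the Hamiltonian vector field of $Y[\xi]$, on and off $\Sigma$, is
\begin{equation}\label{X}
\bX_\xi(x,w)=\bZ_{M^{-1}\xi}\big(x,\cY(x,w),w\big),\qquad \|\bX_\xi\|_r^-\le C\|\xi\|_r^- .
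\end{equation}
It is holomorphic in $(x,w)$ and linear in $\xi$, and its $x$-component is $\xi$. We denote its other components by $\bX^y_\xi$ and $\bX^w_\xi$.

\subsection{Constraint algebra}

In the rest of this section we take $r>0$, so that all fields are smooth. A bar will indicate restriction to $\Sigma$. For instance, $\bar J_i(x,w)=J_i(x,\cY(x,w),w)$, which we regard as a phase space function independent of $y$.

Fix a point of $\Sigma$ and let $\lambda$ be the value of $\Lambda$ there. Since $\av{n}=0$, we may replace $\cH$ by $\cH+\lambda u$ in $\cC[\nu]$. This combination vanishes at our point by Eq.~\eqref{onSigma}, so the factor $1/u$ that multiplies it need not be differentiated. Similarly, $\Lambda=\lambda-\av{(\cH+\lambda u)/u}$. Thus, at this point,
\begin{equation}\label{diffs}
dY[\xi]=dH_\lambda[n/u,\beta],\qquad d\Lambda=-dH_\lambda[1/u,0],\qquad dJ_i=dH_\lambda[0,\partial_i],
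\end{equation}
where $(n,\beta)=M^{-1}\xi$. The chain rule gives in addition
\begin{equation}\label{bars}
d\bar J_i=dJ_i-dY[\partial_ix],\qquad d\bar\Lambda=d\Lambda-dY[\delta\Lambda/\delta y].
\end{equation}
Both smearing functions in Eq.~\eqref{bars} belong to $E_r^-$, so Eq.~\eqref{dY} applies to them.

All the brackets of interest can now be read from Eq.~\eqref{algebra}. By Eq.~\eqref{onSigma}, its right-hand side at our point is simply $\av{\beta''^l}J_l$. For $\{J_i,Y[\xi]\}$ one has $\beta''=\partial_i\beta$, whose average vanishes. We conclude that
\begin{subequations}\label{brackets}
\begin{align}
\{Y[\xi],Y[\xi']\}&=c^l(\xi,\xi')\,\bar J_l,\label{YY}\\
\{\bar J_i,Y[\xi]\}&=-c^l(\partial_ix,\xi)\,\bar J_l,\label{JY}\\
\{\bar\Lambda,Y[\xi]\}&=e^l(\xi)\,\bar J_l.\label{LY}
\end{align}
\end{subequations}
With $N=n/u$ and $N'=n'/u$, the coefficients are
\begin{subequations}
\begin{align}
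c^l(\xi,\xi')&=\av{[\beta,\beta']^l+h^{lj}(N\partial_jN'-N'\partial_jN)},\\
e^l(\xi)&=-\av{u^{-2}h^{lj}\partial_jn}-c^l(\delta\Lambda/\delta y,\xi),
\end{align}
\end{subequations}
evaluated on $\Sigma$. They are bounded holomorphic functions of $(x,w)$. We derived Eqs.~\eqref{brackets} on $\Sigma$, but neither side depends on $y$, so they also hold off $\Sigma$.

The constraints $Y$ thus commute up to terms that are exactly linear in the total momentum. These terms reflect the fact that the commutator of two deformations of zero average may contain a rigid translation. They do not show up in a truncation at quadratic order.

\section{Exact canonical set in terms of gauge invariants}
\label{sec:canonical}

We now look for a canonical transformation that turns $Y$ into momenta, modulo $\bar J$. Since the flows of the constraints $Y$ do not commute, we must choose a path along which to integrate them. We take the straight segment from $0$ to $x$.

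\subsection{Canonical transformation}

Consider, for $0\le s\le1$, the $s$-dependent Hamiltonian
\begin{equation}\label{G}
G_s(x,w)=-\av{x\cdot\cY(sx,w)} .
\end{equation}
It does not depend on $y$, and so it leaves $x$ constant. Its other equations of motion are
\begin{subequations}\label{flow}
\begin{align}
\frac{dw}{ds}&=\bX^w_x(sx,w),\label{floww}\\
\frac{dy}{ds}&=\cY(sx,w)+s\,\bX^y_x(sx,w).\label{flowy}
\end{align}
\end{subequations}
We define the new variables as the values at $s=0$, and identify the original ones with the values at $s=1$:
\begin{equation}
\cT:\ (x,\tilde y,\tilde w)=\big(x,y(0),w(0)\big)\ \longmapsto\ \big(x,y(1),w(1)\big).
\end{equation}

Let $0<r'<r''<r\le1$. In Appendix~\ref{app:flow} we show, using the bound \eqref{X}, that Eq.~\eqref{floww} has a unique solution in $E_{r''}$ for $0\le s\le1$ if the data lie in a small ball $\cU_r(\rho_1)$. This solution is bounded and holomorphic in the data. Equation \eqref{flowy} is then a quadrature, with an integrand in $E_{r''}^-\subset E_{r'}$. Hence $\cT$ is a bounded holomorphic map from $\cU_r(\rho_1)$ to $E_{r'}$. It fixes all FRW points. By uniqueness it is real on real data and commutes with translations.

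Integrating backwards from $s=1$ gives a map $\cT^{-1}$ with the same properties. For $\rho_1$ small enough, both maps take values in $\cU_{r'}(\rho_0)$, and they can be composed in either order through a space with an index between $r'$ and $r$. Both compositions are the identity, again by uniqueness.

Let us check that $\cT$ is canonical. Two variations $\delta_1m(s)$ and $\delta_2m(s)$ of a solution with respect to its data satisfy the linearization of Eqs.~\eqref{flow}. Since $\Omega$ is constant, the derivative of $\Omega(\delta_1m,\delta_2m)$ with respect to $s$ is, up to a sign,
\begin{equation}
G_s''(\delta_1m,\delta_2m)-G_s''(\delta_2m,\delta_1m)=0,
\end{equation}
where $G_s''$ is the Hessian. Therefore $\cT^*\Omega=\Omega$, and the same holds for $\cT^{-1}$. No constraint has been imposed and no term has been neglected.

\subsection{Constraints in the new variables}

The curve $s\mapsto(sx,w(s))$ has tangent $(x,\bX^w_x)$. Hence, along it, a function $F$ of $(x,w)$ changes at the rate $\{F,Y[\xi]\}$, with $\xi$ set equal to $x$ after computing the bracket. For the total momentum, Eq.~\eqref{JY} gives
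\begin{equation}
\frac{d\bar J_i}{ds}=-s\,c^l(\partial_ix,x)\,\bar J_l .
\end{equation}
This is a homogeneous linear system of three ordinary differential equations with continuous coefficients. Its initial value is $j_i(\tilde z)$, by Eq.~\eqref{J}. Thus
\begin{equation}\label{Jflow}
\bar J_i(s)=R_i{}^l(s)\,j_l(\tilde z),
\end{equation}
where $R(s)$ is an invertible matrix that depends holomorphically on the data. Likewise, Eq.~\eqref{LY} gives
\begin{equation}\label{Lflow}
\bar\Lambda(x,w)=\bar\Lambda(0,\tilde w)+\int_0^1e^l(x)\,\bar J_l(s)\,ds .
\end{equation}
Finally, for any smearing function $\eta$, Eqs.~\eqref{flow} imply
\begin{equation}
\frac{d}{ds}\av{\eta\cdot\big(y-s\cY(sx,w)\big)}
=s\av{\eta\cdot\big(\bX_x^y-d\cY(\bX_x)\big)}
=s\,\{Y[\eta],Y[\xi]\}\big|_{\xi=x}.
\end{equation}
Integrating this identity and using Eq.~\eqref{YY}, we obtain
\begin{equation}\label{Yflow}
Y[\eta]=\av{\eta\cdot\tilde y}+\int_0^1s\,c^l(\eta,x)\,\bar J_l(s)\,ds .
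\end{equation}

The constraints of general relativity are equivalent to $Y=0$, $\bar J=0$, and $\bar\Lambda=0$. By Eq.~\eqref{Jflow}, the second condition holds if and only if $j(\tilde z)=0$, and in that case $\bar J(s)$ vanishes for all $s$. The integrals in Eqs.~\eqref{Lflow} and \eqref{Yflow} then disappear, and the other two conditions become $\tilde y=0$ and $\bar\Lambda(0,\tilde w)=0$.

It remains to evaluate $\bar\Lambda$ at $x=0$. There $K=K_0$ is constant, so $Q(K^2)=0$ and $\partial_iK=0$. By Eqs.~\eqref{H} and \eqref{Hi}, the equation $\cC=0$ reduces to
\begin{equation}\label{slice}
Q\varepsilon=0,\qquad Q\big[-2\partial_j(g_{il}\sigma^{jl})+\sigma^{jl}\partial_ig_{jl}+\Pi\,\partial_i\Phi\big]=0 .
\end{equation}
These equations do not contain $K_0$. Neither does their solution $\cY(0,w)$, nor the constant value that $\varepsilon$ takes on it. We call this value $\cE(V,\varphi,P,z)$, so that $\bar\Lambda(0,w)=K_0^2/3-\cE$. Its definition uses only Eq.~\eqref{Y}, which is valid also for $r=0$.

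The functions $j_i$ generate the rigid translations of $\tilde z$. They commute among themselves and with $\cE$, which is translation invariant. The momenta $\tilde y$ commute with all functions of $\tilde w$. In summary, we have proved the following result.

\medskip
\noindent\textbf{Theorem.} \textit{Let $W$ be real analytic, let $m_*$ be any flat FRW data with $V>0$, and let $0<r'<r\le1$. There is $\rho_1>0$ such that $\cT$ and $\cT^{-1}$ are bounded holomorphic maps from $\cU_r(\rho_1)$ to $E_{r'}$. They are real, mutually inverse, and canonical. The constraints $\cH=\cH_i=0$ hold at $\cT(x,\tilde y,\tilde w)$ if and only if}
\begin{equation}\label{final}
\tilde y=0,\qquad j_i(\tilde z)=0,\qquad \tfrac13\tilde K_0^2-\cE(\tilde V,\tilde\varphi,\tilde P,\tilde z)=0 .
\end{equation}
\textit{The Poisson brackets among the functions \eqref{final} vanish identically. The functional $\cE$ is independent of $\tilde K_0$, and it is holomorphic near $m_*$ already in the norm of $E_0$.}
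\medskip

Convergence of perturbation theory is a direct consequence. By the Cauchy estimates, the term of degree $d$ in the expansion of $\cT^{\pm1}(m_*+\delta m)$ is bounded in $E_{r'}$ by a constant times $(\|\delta m\|_r/\rho_1)^d$. The corresponding term of $\cE$ is bounded by a constant times $(\|\delta m\|_0/\rho_0)^d$. Moreover, $\tilde w$ is obtained by following the flow of $Y[\xi]$ for unit time, with $\xi=-x$. This flow is holomorphic in $\xi$ on a ball (see Appendix~\ref{app:flow}), so it is the sum of its Taylor series:
\begin{equation}\label{dittrich}
\tilde w=\sum_{d=0}^\infty\frac1{d!}\,
\{\cdots\{w,\underbrace{Y[\xi]\},\dots,Y[\xi]}_{d}\}\Big|_{\xi=-x}.
\end{equation}
This is the series for complete observables \cite{dittrich,DT}, with clocks $x$ and constraints $Y$. It converges in $E_{r'}$, on and off the constraint surface.

\subsection{Hamiltonian and gauge transformations}

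The constraint set is singular at the FRW solutions, so we should check separately that the new constraints generate the original gauge transformations. At any solution of the constraints, and for analytic lapse and shift,
\begin{equation}
dH_0[N,\beta]=d\cC[\nu]-\av{Nu}d\Lambda+\av{\beta^i}dJ_i,\qquad \nu=\big(Q(Nu),Q\beta\big).
\end{equation}
Equations \eqref{dY} and \eqref{bars} express the right-hand side in terms of $dY$, $d\bar J$, and $d\bar\Lambda$. We now differentiate Eqs.~\eqref{Jflow}, \eqref{Lflow}, and \eqref{Yflow} at $j=0$. This shows that $dY$, $d\bar J$, and $d\bar\Lambda-d(\tilde K_0^2/3-\cE)$ are combinations of $d\tilde y$ and $dj$. Hence, on the constraint set, $H_0[N,\beta]$ generates the same motion as
\begin{equation}\label{total}
H=N_0\big(\cE-\tfrac13\tilde K_0^2\big)+N_0^i\,j_i(\tilde z)+\av{\xi\cdot\tilde y},\qquad N_0=\av{Nu},
\end{equation}
for suitable multipliers $N_0^i$ and $\xi$. This is the exact counterpart of the total Hamiltonian of Ref.~\cite{CMM}.

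The multiplier $N_0$ is the rate at which the slice sweeps four-volume. Every deformation with $N_0=0$ leaves the new zero-modes invariant, and changes $\tilde z$ at most by a rigid translation. This is the sense in which $\tilde w$ is gauge invariant.

These invariants have a simple meaning. For data that satisfy the constraints, $\bar J$ and $\bar\Lambda$ vanish along the segment $(sx,w(s))$. By Eqs.~\eqref{YY} and \eqref{diffs}, its lift to $\Sigma$ solves the Einstein evolution equations with $\av{Nu}=0$. So $\tilde w$ are the data on a slice of constant mean curvature that is separated from the given slice by zero net four-volume.

\subsection{Lowest perturbative orders}

Linearizing $\cC=0$ at fixed zero-modes, and writing $\kappa=QK$, we find that the first component of $\cY$ is
\begin{equation}
\cY_1=2VD^{-1}\Big(\frac{Pp}{V^2}+W'f-\frac23K_0\kappa-\frac{\partial_i\partial_j\gamma^L_{ij}}{2a^2}\Big)+O(2),
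\end{equation}
where $O(d)$ denotes terms of degree $d$ or higher in the perturbations. The linear part of the second component contains neither $p$ nor $K_0$. Using $\{K_0,V\}=3/2$ in the flow of $G_s$, we obtain, for example,
\begin{equation}
\tilde f=f+\frac{2P}{V}D^{-1}\kappa+O(2),\qquad \tilde V=V+V\av{\kappa D^{-1}\kappa}+O(3).
\end{equation}
Thus $\tilde f$ is, at linear order, the field perturbation on Bardeen's uniform-Hubble slices \cite{bardeen}.

From here on we use only the new variables, and drop the tildes. Let
\begin{equation}\label{zeta}
\zeta=D^{-1}\Big(\frac{Pp}{V^2}+W'f\Big),
\end{equation}
which is the linear curvature perturbation on the same slices. In Appendix~\ref{app:E} we show that $\cE=P^2/(2V^2)+W(\varphi)+\cE_2+O(3)$, with
\begin{align}\label{E2}
\cE_2=\bigg\langle&\frac{p^2}{2V^2}+\frac{|\partial f|^2}{2a^2}+\Big(\frac{W''}{2}+\frac{3P^2}{4V^2}\Big)f^2
-\frac{6Pp\,\zeta}{V^2}+\frac{27P^2\zeta^2}{2V^2}+\frac{5|\partial\zeta|^2}{a^2}\nonumber\\
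&+\frac{2|\varpi^T|^2}{V^2}+\frac{|\partial\gamma^T|^2}{8a^2}\bigg\rangle .
\end{align}
The scalar cubic term is given in the same appendix. At linear order, and up to normalization, the MS variable is
\begin{equation}
v=a\Big(f-\frac{3P}{VK_0}\,\zeta\Big).
\end{equation}
The singularity at $K_0=0$ arises only when one passes to this variable.

\section{Hybrid quantization}
\label{sec:hybrid}

In a hybrid quantization, the pair $(V,K_0)$ is represented as in LQC and the other variables in a conventional way. In Eq.~\eqref{final}, the inhomogeneities couple to that pair only through the volume, which is diagonal in the loop representation. We now draw two consequences of this fact.

\subsection{Quantum constraints and their solutions}

We keep the Taylor polynomial of $\cE$ in $z$ of an arbitrary degree. We also restrict the inhomogeneous variables to a finite set of real Fourier modes, closed under translations. We assume that $W$ is a polynomial, which covers the mass term of Ref.~\cite{CMM}.

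The constraints $y=0$ state that wave functions are independent of $x$. The operators $\hat j_i$ generate a compact group of rotations of the modes of $(f,\gamma^T)$. Let $\mathcal K$ be the space of square integrable functions of $\varphi$ and these modes that are invariant under this group. Let $\mathcal S\subset\mathcal K$ be the dense subspace of invariant Schwartz functions.

Each order of the solution of Eqs.~\eqref{slice} is obtained by applying the inverse of the operator \eqref{Cy} to a polynomial in the lower orders. At fixed $V$, the coefficients of the truncated $\cE$ are therefore finite sums of products $F_1(\varphi)F_2(P)$. Here $F_1$ is a polynomial, and $F_2$ is a rational function whose denominator is a product of positive factors $D_k$. We symmetrize these products and use Weyl ordering in $z$. This gives a symmetric operator $\hat\cE(V)$ that preserves Schwartz space. Weyl ordering is covariant under rotations, so $\hat\cE(V)$ commutes with $\hat j_i$ and preserves $\mathcal S$. The quantum constraints thus commute exactly.

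For the geometry we take a superselection sector of LQC, with volume eigenvalues $0<V_0<V_1<\cdots$. We represent $K_0^2/3$ by the appropriate constant multiple $\hat B$ of $\hat V^{-1}\hat\Omega_0^2\hat V^{-1}$, where $\hat\Omega_0^2$ is the FRW operator of Refs.~\cite{MMO,CMM}. The latter is a real symmetric tridiagonal matrix, whose entries are $O(V^2)$ and do not vanish next to the diagonal. Hence $\hat B$ is bounded and $B_{n,n+1}\ne0$. The remaining constraint, $[\hat B-\hat\cE(\hat V)]\Psi=0$, becomes
\begin{equation}\label{recursion}
\Psi_{n+1}=\frac{1}{B_{n,n+1}}\Big[\big(\hat\cE(V_n)-B_{n,n}\big)\Psi_n-B_{n,n-1}\Psi_{n-1}\Big],
\end{equation}
where $\Psi_n=\Psi(V_n)$ and the last term is absent for $n=0$. Every $\Psi_0\in\mathcal S$ therefore determines exactly one solution of all the constraints with values in $\mathcal S$, and every such solution arises in this way. Each $\Psi_n$ is computed in finitely many steps. No factorization or peakedness of the state is required.

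The idea of characterizing solutions by their data at minimum volume appears, for the gauge-fixed quadratic theory, in Ref.~\cite{FMO}. Here it applies at every order, because no inverse of $\hat\Omega_0^2$ couples distant volumes.

The constraint also has self-adjoint realizations. Reversing the signs of $\Pi$ and $\sigma$ preserves $\varepsilon$ and Eqs.~\eqref{slice}, so $\cE$ is even under reversal of $(P,p,\varpi^T)$. Then $\hat\cE(V_n)$ commutes with complex conjugation, and by von Neumann's theorem it has self-adjoint extensions on $\mathcal K$. For any choice of them, $\hat B-\bigoplus_n\hat\cE(V_n)$ is self-adjoint, because $\hat B$ is bounded.

\subsection{Effective equations for the gauge invariants}

Let us finally adopt the usual effective description of LQC, which we assume rather than derive. It replaces $K_0^2/3$ by $3\ell^{-2}\sin^2(\ell K_0/3)$, where $3/\ell^2$ is the critical density. This is the only replacement needed at any order. The constraints \eqref{final} still commute after it, and no mode cutoff is involved.

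With $N_0=V$ and $N_0^i=0$ in Eq.~\eqref{total}, the invariants evolve according to $\dot z=V\{z,\cE\}$. To all orders, the quantum geometry enters this equation only through the history of $V$ and its effect on $(\varphi,P)$. At leading order one has $\dot\varphi=P/V$ and $\dot P=-VW'$. For a scalar mode, let $q=p/V$ and
\begin{equation}
\zeta=\frac{\dot\varphi\,q+W'f}{D_k},\qquad
\chi=\frac{(4k^2/a^2+18\dot\varphi^2)\,\zeta-6\dot\varphi\,q}{D_k}.
\end{equation}
The derivative of $\cE_2$ with respect to its explicit dependence on $\zeta$ is $D_k(\chi+3\zeta)$. The linear equations of motion are then
\begin{subequations}\label{effective}
\begin{align}
\dot f&=q+\dot\varphi\,(\chi-3\zeta),\\
\dot q&=-3\frac{\dot a}{a}\,q-\Big(\frac{k^2}{a^2}+W''+\frac32\dot\varphi^2\Big)f-W'(\chi+3\zeta),\\
\ddot\gamma^T&=-3\frac{\dot a}{a}\,\dot\gamma^T-\frac{k^2}{a^2}\,\gamma^T .
\end{align}
\end{subequations}
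Their coefficients are regular both at $\dot a=0$ and at $\dot\varphi=0$. As a check, differentiating $D_k\zeta$ and using Eqs.~\eqref{effective} gives
\begin{equation}
\dot\zeta=\frac{\dot a}{a}\,\chi-\frac12\dot\varphi f .
\end{equation}
This has the form of the linearized momentum constraint of general relativity, with $\chi$ as the perturbation of the lapse, and it holds for any function $a(t)$.

In the ultraviolet, $\zeta$ and $\chi$ are combinations of $f$ and $q$ with coefficients of order $k^{-2}$. The scalar and tensor modes therefore obey hyperbolic equations with unit speed, also at the bounce. In the opposite limit, let us set $k=0$ in the coefficients, on an interval where $\dot\varphi\ne0$. Then $f=0$ and $q=3\dot\varphi\,\zeta$, with constant $\zeta$, give $\chi=0$ and solve the scalar equations exactly. Likewise, a constant $\gamma^T$ solves the tensor equation. The constant long-wavelength modes thus survive the bounce, as the separate universe picture of LQC \cite{WE} leads one to expect.

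These equations need not agree with those of Ref.~\cite{CMM} at Planckian densities, because the loop replacement does not commute with canonical transformations. Ours single out slices of constant mean curvature, as do the theories with limited extrinsic curvature \cite{SYTQ}.

\section{Conclusions}
\label{sec:conclusions}

We have shown that the gauge-invariant canonical description of perturbed flat cosmologies does not depend on a truncation. Near any flat FRW data, the flow of the Hamiltonian \eqref{G} takes the full Einstein-scalar system to the form \eqref{final}, and its expansion converges for small analytic data. The key step is that the inhomogeneous constraints, once solved for momenta, fail to commute only by multiples of the total momentum. That quantity obeys a linear equation along their flows, so its vanishing can be imposed on a reference slice, where it is exactly quadratic.

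Taking the reference slice to have constant mean curvature makes the construction regular on the whole FRW phase space. It also removes the Hubble rate from the coupling between the zero-modes and the inhomogeneities. As a result, higher perturbative orders call for no new loop operators. With finitely many modes, the quantum constraints can be solved exactly at any order.

Some questions remain open. The transformation is local in phase space, and we have not estimated its radius of convergence along a realistic cosmological history. We have constructed it for analytic data, although the constraint $\cE$ needs only finite differentiability. In the quantum theory we have neither removed the mode cutoff nor constructed the physical inner product. In particular, $f$ lacks the rescaling by the scale factor that is used in Ref.~\cite{CMM} to obtain a unitary Fock dynamics. Meanwhile, Eqs.~\eqref{effective} and the cubic vertex of Appendix~\ref{app:E} provide what is needed, together with a choice of state, to compute the power spectrum and the bispectrum of these invariants across the bounce.

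\appendix

\section{Existence and analyticity of the flows}
\label{app:flow}

We use the abstract Cauchy-Kowalevski theorem of Nirenberg and Nishida \cite{nishida}, in the following form. Let $B_\tau$, $0<\tau\le r$, be Banach spaces with $B_\tau\subset B_{\tau'}$ and $\|\cdot\|_{\tau'}\le\|\cdot\|_\tau$ for $\tau'<\tau$. Suppose that, for some $\rho>0$ and all $\tau'<\tau<r$, the map $F(s,\omega)$ is continuous from $\{|s|<\rho,\ \|\omega\|_\tau<\rho\}$ to $B_{\tau'}$, and that
\begin{equation}\label{NN}
\|F(s,\omega)-F(s,\omega')\|_{\tau'}\le\frac{C\|\omega-\omega'\|_\tau}{\tau-\tau'},\qquad
\|F(s,0)\|_\tau\le\frac{C}{r-\tau}.
\end{equation}
Then there are $c>0$ and a unique solution of $d\omega/ds=F(s,\omega)$, $\omega(0)=0$, that for each $\tau<r$ is continuously differentiable in $B_\tau$, with $\|\omega\|_\tau<\rho$, on $|s|<c(r-\tau)$.

We want to solve
\begin{equation}\label{general}
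\frac{dw}{ds}=\bX^w_\xi(x_0+s\xi,w),\qquad w(0)=w_0 .
\end{equation}
Set $\rho=\rho_0/4$. Let $\mathcal P$ be the set of parameters with $(x_0,0,w_0)\in\cU_r(\rho)$ and $\|\xi\|_r<1$. Let $B_\tau$ be the space of bounded holomorphic maps from $\mathcal P$ to the $w$-part of $E_\tau$, with the supremum norm. We take
\begin{equation}
F(s,\omega)=\bX^w_\xi(x_0+s\xi,w_0+\omega).
\end{equation}
For $|s|<\rho$ and $\|\omega\|_\tau<\rho$, the argument of $\bX^w_\xi$ lies in $\cU_\tau(3\rho_0/4)$. By Eq.~\eqref{X}, this map is holomorphic and bounded from $\cU_\tau(\rho_0)$ to $E^-_\tau$, uniformly in $\tau$. The Cauchy estimates make it uniformly Lipschitz on the smaller ball. Together with Eq.~\eqref{loss}, this gives the continuity of $F$ and the two bounds \eqref{NN}.

The theorem now provides a solution of Eq.~\eqref{general} in $E_\tau$ for $|s|<c(r-\tau)$. It is bounded and holomorphic in $(x_0,w_0,\xi)$, by our choice of $B_\tau$. The same choice shows that derivatives with respect to these parameters commute with $d/ds$. Since $\bX_\xi$ is linear in $\xi$, a rescaling of $s$ is equivalent to a rescaling of $\xi$. Hence the solution exists on $0\le s\le1$ whenever $\|\xi\|_r<c(r-\tau)/2$.

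For uniqueness at fixed parameters, we apply the same theorem to the spaces $E_\tau$ themselves. Two solutions in $\cU_\tau(\rho_0)$, with $\tau>0$, that agree at one value of $s$ must agree nearby. By connectedness they agree on the whole interval.

The choice $x_0=0$, $\xi=x$ gives Eq.~\eqref{floww}. The choice $x_0=x$, $\xi=-x$ gives the backward flow, which defines $\cT^{-1}$ and the series \eqref{dittrich}.

\section{Expansion of the energy density}
\label{app:E}

The second of Eqs.~\eqref{slice} does not involve $u$. It determines $\varpi^L$, and hence $\sigma$, as a function of $(P,z)$ alone. With this $\sigma$, consider the functional
\begin{equation}\label{I}
I[u]=\av{-\frac{\Pi^2+4|\sigma|_g^2}{2u}+uW(\Phi)+\frac32u^{1/3}\big(|\partial\Phi|_g^2-R_g\big)-\frac{|\partial u|_g^2}{3u^{5/3}}} .
\end{equation}
The last term equals $-12|\partial u^{1/6}|_g^2$, from which one checks that $\delta I/\delta u=\varepsilon$. The equation $Q\varepsilon=0$ therefore states that $u$ is a critical point of $I$ at fixed $\av{u}=V$. If $\cI(V,\varphi,P,z)$ is the critical value, then
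\begin{equation}\label{dI}
\partial_V\cI=\av{\varepsilon\,\partial_Vu}=\cE .
\end{equation}
By stationarity, the first-order solution for $u$ is enough to compute $\cI$ through third order.

At first order, $\sigma=\varpi^T+\sigma_1$, where $2\partial_j\sigma_1^{ij}=P\partial_if$. With $\Delta$ the flat Laplacian, this gives
\begin{equation}
\sigma_1^{ij}=\frac{3P}{4}\Big(\partial_i\partial_j\Delta^{-1}-\frac13\delta_{ij}\Big)f,\qquad
\av{|\sigma_1|^2}=\frac38P^2\av{f^2}.
\end{equation}
For $\gamma=\gamma^T$, the curvature $R_g$ has no linear term, and $\av{R_g}=-\av{|\partial\gamma^T|^2}/4+O(3)$. Write $u=V(1+3\zeta)$ with $\av{\zeta}=0$. The quadratic terms of $I$ that contain $\zeta$ are
\begin{equation}
3V\av{\zeta\Big(\frac{Pp}{V^2}+W'f\Big)-\frac12\zeta D\zeta}.
\end{equation}
They are stationary at the value \eqref{zeta}. Thus $\cI=-P^2/(2V)+VW+\cI_2+\cI_3+O(4)$, with
\begin{align}
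\cI_2=\bigg\langle&-\frac{p^2}{2V}-\frac{3P^2f^2}{4V}+\frac V2W''f^2+\frac{3a}2|\partial f|^2+\frac{3V}2\zeta D\zeta\nonumber\\
&-\frac{2|\varpi^T|^2}{V}+\frac{3a}8|\partial\gamma^T|^2\bigg\rangle .
\end{align}
Equation \eqref{E2} follows from Eq.~\eqref{dI} and the relations
\begin{equation}\label{dV}
V\partial_V(D\zeta)=-\frac{2Pp}{V^2},\qquad V\partial_VD_k=-\frac{4k^2}{3a^2}-\frac{6P^2}{V^2}.
\end{equation}

For the scalar cubic vertex we set $\gamma^T=\varpi^T=0$. Then $\sigma=\sigma_1+\sigma_2$ exactly, with $2\partial_j\sigma_2^{ij}=Q(p\,\partial_if)$. An integration by parts gives
\begin{equation}
\av{\sigma_1\cdot\sigma_2}=-\frac{3P}8\av{p\,\partial_if\,\partial_i\Delta^{-1}f}.
\end{equation}
Collecting the cubic terms of Eq.~\eqref{I}, we arrive at
\begin{align}
\cI_3=\bigg\langle&\frac{3\zeta}{2V}\Big[(p-3P\zeta)^2+4|\sigma_1|^2\Big]+\frac{3P}{2V}\,p\,\partial_if\,\partial_i\Delta^{-1}f\nonumber\\
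&+\frac V6W'''f^3+\frac{3V}2W''f^2\zeta+\frac{3a}2\zeta|\partial f|^2+15a\,\zeta|\partial\zeta|^2\bigg\rangle .
\end{align}
The scalar cubic term of the constraint is $\cE_3=\partial_V\cI_3$, where the dependence of $\zeta$ on $V$ is given by Eqs.~\eqref{dV}.

\end{document}
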